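\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\de}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Universal Lie Formulas for Noncommutative Higher Antibrackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manetti and Ricciardi showed that every higher antibracket on a commutative superalgebra has a unique universal expression by ordered iterated Nijenhuis--Richardson brackets, each involving at most one non-binary multiplication operator. We remove the commutativity assumption: the statement holds for associative superalgebras with ``one'' replaced by ``two''. This bound is optimal in every arity $\ge5$, and we give the coefficients explicitly. We also find, in every arity, the least number of nested brackets that a universal formula requires. It is at most three in the commutative case and at most five in the associative case. Finally, we determine the largest variety of power-associative algebras in which the associative formulas remain valid.
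\end{abstract}

\keywords{Lie superalgebras; higher brackets; symmetric functions; Jordan algebras}
\subjclass[2020]{17B60; 17B70; 05E05; 17C05}

\maketitle

\section{Introduction}

In the Batalin--Vilkovisky approach to gauge theories, the antibracket measures how far an odd second order operator is from being a derivation. For an arbitrary linear operator on a commutative superalgebra, the same idea produces an infinite sequence of multilinear maps, introduced by Koszul \cite{koszul} and, in the form used here, by Akman \cite{akman}. These higher antibrackets satisfy the generalized Jacobi identities \cite{BDA,kravchenko}. Bering \cite{bering}, Bandiera \cite{bandiera}, and Manetti and Ricciardi \cite{MR} extended them to noncommutative algebras without losing those identities, and Manetti \cite{intrinsic} proved that the three extensions agree.

The construction of \cite{MR} writes each antibracket as a Lie polynomial in the given operator and in the multiplication maps. For commutative algebras this polynomial can be reduced to a short and unique standard form \cite[Theorem~2.3]{MR}. Its coefficients were conjectured in \cite{MR}, and the conjecture has recently been proved by Ma, Manetti, Ricciardi and Zhang \cite{MMRZ}, who also treat the opposite ordering of the brackets. All these reductions use commutativity and, as we shall see, they fail without it from arity five on.

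The aim of this paper is to find the optimal standard form for arbitrary associative superalgebras, together with its coefficients. The main tool is a description of all the universal relations among iterated brackets: they correspond to the square of an ideal in the ring of symmetric functions (Theorem~\ref{thm.relations}). The same description shows that a bounded number of nested brackets suffices in every arity, gives the exact minimum, and tells us how far associativity can be weakened.

\section{Overview of the main results}\label{sec.overview}

Let $A$ be an associative superalgebra over a field of characteristic $0$, not necessarily commutative or unital. Put $D_n(A)=\Hom^*(A^{\odot n+1},A)$ and equip $D(A)=\prod_{n\ge0}D_n(A)$ with the Nijenhuis--Richardson bracket (Section~\ref{sec.NR}). Consider the symmetrized products
\begin{equation}\label{equ.mu}
\mu_n(a_0,\ldots,a_n)=\frac1{(n+1)!}\sum_{\sigma\in\Sigma_{n+1}}\epsilon(\sigma)\,a_{\sigma(0)}\cdots a_{\sigma(n)},
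\end{equation}
where $\epsilon(\sigma)$ is the Koszul sign. The operators $\rho_n=[\mu_n,-]$ satisfy
\begin{equation}\label{equ.witt}
[\rho_n,\rho_m]=(n-m)\frac{(n+m+1)!}{(n+1)!\,(m+1)!}\,\rho_{n+m}.
\end{equation}
Let $U=\bigoplus U_n$ be the enveloping algebra of the Lie algebra over $\Q$ with basis $\rho_1,\rho_2,\ldots$ and bracket \eqref{equ.witt}, where $\rho_n$ has weight $n$. The higher antibrackets of a linear operator $f\colon A\to A$ are
\[
\Phi^{n+1}_f=P_nf,\qquad\text{where}\qquad \sum_{n\ge0}P_n=\exp\Bigl(-\sum_{n\ge1}K_n\rho_n\Bigr),\quad P_n\in U_n,
\]
and the numbers $K_1=1$, $K_2=-\frac12,\ldots$ are determined by
\begin{equation}\label{equ.K}
\exp\Bigl(\sum_{n\ge1}K_n\frac{t^{n+1}}{(n+1)!}\frac{d}{dt}\Bigr)(t)=e^t-1.
\end{equation}
For commutative $A$ these are the usual higher antibrackets \cite[Theorem~2.1]{MR}.

The ordered monomials $\rho_1^{i_1}\cdots\rho_n^{i_n}$ of weight $n$ are a basis of $U_n$. In the commutative case, \cite[Theorem~2.3]{MR} replaces $P_n$ by a unique combination of the monomials with $i_2+\cdots+i_n\le1$. By \cite[Theorem~1.1]{MMRZ}, for $n\ge3$ the result is
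\begin{equation}\label{equ.commutative}
\Phi_f^{n+1}=\frac{(-1)^n}{(n-2)!\,(n+1)!}\sum_{i=1}^n\frac{(n+i-2)!}{(n-i)!}(2\rho_1)^{n-i}\rho_if.
\end{equation}
No bound on $i_2+\cdots+i_n$ follows from \eqref{equ.witt} alone. Indeed, the quotient of $U$ by the ideal generated by $\rho_3,\rho_4,\ldots$ is the polynomial ring $\Q[\rho_1,\rho_2]$, and in this quotient
\begin{equation}\label{equ.abelian}
\sum_nP_n=\exp\bigl(-\rho_1+\tfrac12\rho_2\bigr).
\end{equation}
We call an ordered monomial \emph{standard} if $i_2+\cdots+i_n\le2$.

\begin{Theorem}\label{thm.standard}
For every $n>0$ there is a unique rational linear combination $S_n$ of standard monomials of weight $n$ such that
\[\Phi^{n+1}_f=S_nf\]
for every associative superalgebra $A$ and every linear operator $f\colon A\to A$. Existence and uniqueness hold, more generally, with $uf$ in place of $\Phi_f^{n+1}$, for any $u\in U_n$. For every $n\ge4$, some monomial with $i_2+\cdots+i_n=2$ occurs in $S_n$.
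\end{Theorem}

The first formulas which differ from the commutative ones are:
\begin{align*}
\Phi^5_f={}&\bigl(\tfrac1{24}\rho_1^4+\tfrac14\rho_1^2\rho_2+\rho_1\rho_3+\tfrac{11}4\rho_4+\tfrac18\rho_2^2\bigr)f,\\
\Phi^6_f={}&-\bigl(\tfrac1{120}\rho_1^5+\tfrac1{12}\rho_1^3\rho_2+\tfrac12\rho_1^2\rho_3+\tfrac{11}4\rho_1\rho_4+11\rho_5+\tfrac18\rho_1\rho_2^2+\tfrac12\rho_2\rho_3\bigr)f,\\
\Phi^7_f={}&\bigl(\tfrac1{810}\rho_1^6+\tfrac1{54}\rho_1^4\rho_2+\tfrac4{27}\rho_1^3\rho_3+\tfrac76\rho_1^2\rho_4+\tfrac{28}3\rho_1\rho_5+\tfrac{130}3\rho_6\\
&\quad+\tfrac1{18}\rho_1^2\rho_2^2+\tfrac12\rho_1\rho_2\rho_3+\tfrac76\rho_2\rho_4+\tfrac23\rho_3^2\bigr)f.
\end{align*}
The first two are just $P_4f$ and $P_5f$. In the third, the monomial $\rho_2^3$ of $P_6$ has been eliminated.

To describe $S_n$ in general, fix $n\ge4$ and put $m=\lfloor n/2\rfloor$. Let $B_k$ be the Bernoulli numbers, $\sum B_kt^k/k!=t/(e^t-1)$, and set
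\begin{equation}\label{equ.R}
R_n(x)=\sum_{k=0}^n\frac{B_k\,(x-1)^k}{k!\,(n+1-k)!}\sum_{l=0}^{n-k}\binom{1-k}{l}\binom{-n}{n-k-l}x^l.
\end{equation}
For $0\le i\le m$ let $r_i$ be the coefficient of $x^{i+1}$ in $-(x-1)^2R_n(x)$, divided by $2$ if $2i=n$. For $2\le i\le m$ and $l=0,1,2$ put
\[\alpha_{i,l}=\binom{1-n+i}{i-l}+\binom{1-i}{n-i-l}.\]
Define
\begin{equation}\label{equ.gamma}
\begin{gathered}
\gamma_i=\frac{r_i}2\quad(3\le i\le m),\qquad
\gamma_2=\frac{r_1+\sum_{i=3}^m(2\alpha_{i,1}-\alpha_{i,2})\gamma_i}{2n-5+3(-1)^n},\\
\gamma_0=r_0+\sum_{i=2}^m(\alpha_{i,0}-2\alpha_{i,1}+n-i+1)\gamma_i,
\end{gathered}
\end{equation}
and
\[
\Gamma_n=(n+1)!\,\gamma_0\,\rho_n+\sum_{i=2}^m(i+1)!\,(n-i+1)!\,\gamma_i\,\rho_i\rho_{n-i}.
\]
The first values are listed in Table~\ref{tab.gamma}. Finally, let $\nabla$ be the linear operator on the span of the elements $\rho_j,\rho_i\rho_j\in U$ given by $\nabla\rho_1=0$, $\nabla\rho_j=\rho_{j-1}$ for $j\ge2$, and
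\[
\nabla(\rho_1\rho_j)=\rho_1\nabla\rho_j-j\rho_j\quad(j\ge1),\qquad
\nabla(\rho_i\rho_j)=\rho_{i-1}\rho_j+\rho_i\rho_{j-1}\quad(2\le i\le j).
\]

\begin{Theorem}\label{thm.coefficients}
For every $n\ge4$ we have
\begin{equation}\label{equ.closed}
S_n=\sum_{k=0}^{n-1}\frac{(2n-2-k)!}{k!\,(2n-2)!}\,(2\rho_1)^k\,\nabla^k(\Gamma_n).
\end{equation}
\end{Theorem}

Replacing $\Gamma_n$ by $\frac{(-1)^n}{n+1}\binom{2n-2}{n}\rho_n$ in \eqref{equ.closed} gives the commutative formula \eqref{equ.commutative}.

\begin{table}[ht]
\caption{The elements $\Gamma_n$ for $n\le7$.}\label{tab.gamma}
\renewcommand\arraystretch{1.35}
$\begin{array}{c|l}
n&(-1)^n\Gamma_n\\\hline
4&\frac{11}4\rho_4+\frac18\rho_2^2\\
5&11\rho_5+\frac12\rho_2\rho_3\\
6&\frac{130}3\rho_6+\frac76\rho_2\rho_4+\frac23\rho_3^2\\
7&85\rho_7+\frac74\rho_2\rho_5+4\rho_3\rho_4
\end{array}$
\end{table}

The formulas above involve up to $n$ nested brackets, and one may ask how many are really needed. Let $U_n^{\le d}\subset U_n$ be the span of the products of at most $d$ generators. The \emph{depth} of $\Phi^{n+1}$ on a class of superalgebras is the least $d$ such that, for some $u\in U_n^{\le d}$, the equality $\Phi^{n+1}_f=uf$ holds for every operator on every member of the class.

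\begin{Theorem}\label{thm.depth}
Let $n>0$.
\begin{enumerate}
\item On commutative superalgebras the depth of $\Phi^{n+1}$ is $1$ for $n=1$, it is $2$ for even $n$, and it is $3$ for odd $n\ge3$. For even $n$ we have
\begin{equation}\label{equ.depthtwo}
\Phi_f^{n+1}=\frac{n-1}2[\mu_n,f]-\frac12\sum_{i=1}^{n-1}(-1)^i[\mu_i,[\mu_{n-i},f]].
\end{equation}
\item On associative superalgebras the depth of $\Phi^{n+1}$ is $n$ for $n\le5$, it is $3$ for $n=6$, and it is $5$ for every $n\ge7$.
\end{enumerate}
The upper bounds $3$ and $5$ hold for every element of $U_n$ in place of $P_n$.
\end{Theorem}

Recall that an algebra is \emph{power-associative} if each element generates an associative subalgebra. It is \emph{Jordan-admissible} if the product $a\circ b=\frac12(ab+ba)$ satisfies $a^2\circ(a\circ b)=a\circ(a^2\circ b)$. As usual, a superalgebra is said to belong to a variety if its Grassmann envelope does. For power-associative superalgebras, \eqref{equ.mu} does not depend on the bracketing and \eqref{equ.witt} still holds, so that the operators $\Phi_f^{n+1}=P_nf$ are defined.

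\begin{Theorem}\label{thm.jordan}
Let $\mathcal V$ be a variety of power-associative algebras, over a field of characteristic $0$, which contains the associative algebras. The following are equivalent:
\begin{enumerate}
\item every algebra in $\mathcal V$ is Jordan-admissible;
\item every identity $uf=0$, $u\in U$, of associative algebras holds for all superalgebras in $\mathcal V$;
\item there is a rational combination $S\in U_6$ of standard monomials such that $\Phi_f^7=Sf$ for every operator on every algebra in $\mathcal V$.
\end{enumerate}
\end{Theorem}

In particular, the formulas $\Phi_f^{n+1}=S_nf$ hold for Jordan and for alternative superalgebras.

\section{The Nijenhuis--Richardson bracket and polynomial maps}\label{sec.NR}

The Nijenhuis--Richardson bracket of homogeneous elements $\omega\in D_n(A)$ and $\eta\in D_m(A)$ is $[\omega,\eta]=\omega\barwedge\eta-(-1)^{|\omega||\eta|}\eta\barwedge\omega$, where
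\[
\omega\barwedge\eta(a_0,\ldots,a_{n+m})=\sum_\sigma\epsilon(\sigma)\,\omega\bigl(\eta(a_{\sigma(0)},\ldots,a_{\sigma(m)}),a_{\sigma(m+1)},\ldots,a_{\sigma(m+n)}\bigr)
\]
and $\sigma$ runs over the shuffles of type $(m+1,n)$.

All our statements concern identities $uf=0$ with $u\in U$, and a standard argument reduces them to purely even algebras. If $f$ is odd, we adjoin an odd scalar $\xi$ and pass to the even operator $\xi f$ on $\Q[\xi]\otimes A$, for which $u(\xi f)=\xi\,uf$. If $f$ is even, we extend it to the Grassmann envelope, i.e., to the even part of the tensor product of $A$ with a Grassmann algebra on countably many generators. The extension of even multilinear maps is injective and preserves both $\barwedge$ and the $\mu_n$. \emph{From now on $A$ is purely even.}

We identify $\omega\in D_n(A)$ with the polynomial map $\omega(a)=\omega(a,\ldots,a)/(n+1)!$. Then $(\omega\barwedge\eta)(a)=d\omega_a(\eta(a))$, where $d\omega_a$ is the differential at $a$. If $A$ is power-associative, then $\mu_k(a)=a^{k+1}/(k+1)!$. Let $T_k\colon A\to A$ be the differential of $a\mapsto a^{k+1}$ at the point $a$. We have $T_k(a^{l+1})=(k+1)a^{k+l+1}$, which gives \eqref{equ.witt}. It is convenient to use the generators $E_k=-(k+1)!\,\rho_k$, for which
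\begin{equation}\label{equ.E}
(E_k\omega)(a)=d\omega_a(a^{k+1})-T_k\omega(a),\qquad [E_k,E_l]=(l-k)E_{k+l}.
\end{equation}

For associative algebras we use a three-variable version of the models in \cite[Section~6]{MR} and \cite[Section~4]{MMRZ}. For $k\ge-1$ put
\[
h_k=\frac{x^{k+1}-y^{k+1}}{x-y},\qquad V_k=x^{k+1}\de_x+y^{k+1}\de_y+z^{k+1}\de_z,
\]
and let $E_k$ act on $\Q[x,y,z]$ by
\begin{equation}\label{equ.model}
E_kP=V_kP-h_kP=(x-y)\,V_k\Bigl(\frac P{x-y}\Bigr).
\end{equation}
The last expression shows that $[E_k,E_l]=(l-k)E_{k+l}$ for all distinct $k,l\ge-1$. In particular $z\Q[x,y,z]$ is a $U$-module. We write $uz$ for the result of applying $u\in U$ to the polynomial $z$, and set
\[M_n=U_nz,\qquad \phi_n=P_nz\in M_n.\]
The elements of $M_n$ are homogeneous of degree $n+1$.

\begin{Lemma}\label{lem.model}
The identity $uf=0$ holds in all associative algebras if and only if $uz=0$. It holds in all commutative associative algebras if and only if $uz$ vanishes for $y=x$. Moreover,
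\begin{equation}\label{equ.phi}
\sum_{n\ge0}\phi_n=(e^z-1)\frac{x-y}{e^x-e^y}.
\end{equation}
\end{Lemma}

\begin{proof}
Send $x^iy^jz^k$, $k>0$, to the polynomial map $a\mapsto a^if(a^k)a^j$. Since $T_kb=\sum_ia^iba^{k-i}$, comparison of \eqref{equ.E} and \eqref{equ.model} shows that this is a morphism of $U$-modules taking $z$ to $f$. It is injective when $A$ is the free associative algebra on $a,b_1,b_2,\ldots$ and $f(a^k)=b_k$. For commutative $A$ it factors through the substitution $y=x$, and the induced map is injective for the free commutative algebra on the same generators.

Now complete the graded ring $\Q[x,y,z,(x-y)^{-1}]$ with respect to the degree. By \eqref{equ.K}, the automorphism $\exp(\sum K_nV_n/(n+1)!)$ sends $x,y,z$ to $e^x-1,e^y-1,e^z-1$. Applying it to $z/(x-y)$ and using \eqref{equ.model} we obtain \eqref{equ.phi}.
\end{proof}

Formula \eqref{equ.phi} is the generating function form of Bering's formula \cite{bering,intrinsic}. It gives
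\begin{equation}\label{equ.phimod}
\phi_n\equiv\sum_{k=0}^n\frac{B_k\,(x-y)^k(z-y)^{n+1-k}}{k!\,(n+1-k)!}\pmod{\Q[x,y]}.
\end{equation}

\section{Symbols and universal relations}\label{sec.symbols}

Let $\Lambda=\Q[t_1,t_2,\ldots]=\bigoplus\Lambda_n$, where $t_k$ has weight $k$, and put $t_0=1$. We denote by $\Lambda_n^{\le d}$ the polynomials of weight $n$ and degree at most $d$, and write $F_k=\de F/\de t_k$ for $k\ge1$. For $F\in\Lambda$, let $F(T)$ be the operator obtained by replacing each monomial $t_{k_1}\cdots t_{k_r}$ with the average of the $r!$ products of $T_{k_1},\ldots,T_{k_r}$.

\begin{Lemma}\label{lem.symbol}
For every $n>0$ there is a linear isomorphism $\chi\colon U_n\to\Lambda_n$, with $\chi(U_n^{\le d})=\Lambda_n^{\le d}$ for all $d$, having the following property. If $F=\chi(u)$, then for every operator $f$ on a power-associative algebra
\begin{equation}\label{equ.symbol}
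(uf)(a)=\sum_{k\ge1}\Bigl(F_k(T)f(a^{k+1})-(t_kF_k)(T)f(a)\Bigr).
\end{equation}
Moreover $\chi(E_n)=t_n$, and $\chi(E_iE_j)=(j+1)t_n-t_it_j$ for $i,j\ge1$ with $i+j=n$.
\end{Lemma}

\begin{proof}
The operators
\[\widetilde E_k=t_k+\sum_{l\ge1}(l+1)t_{k+l}\frac{\de}{\de t_l},\qquad k\ge1,\]
satisfy $[\widetilde E_k,\widetilde E_l]=(l-k)\widetilde E_{k+l}$ and so make $\Lambda$ a $U$-module. This is an instance of the construction of Oudom and Guin \cite{OG}. The polynomial $\widetilde E_{k_1}\cdots\widetilde E_{k_r}1$ equals $t_{k_1}\cdots t_{k_r}$ plus terms of lower degree. By the Poincar\'e--Birkhoff--Witt theorem, $u\mapsto u\cdot1$ therefore maps each $U_n^{\le d}$ isomorphically onto $\Lambda_n^{\le d}$. We define $\chi(u)$ by multiplying the part of degree $r$ of $u\cdot1$ by $(-1)^{r-1}(r-1)!$, for every $r\ge1$. Only \eqref{equ.symbol} remains to be proved.

We use formal changes of coordinates, cf.\ \cite{markl}. Let $g(a)=a+\sum_{l\ge1} g_la^{l+1}$, with indeterminate coefficients, and put $(g^*\omega)(a)=(dg_a)^{-1}\omega(g(a))$. Define a linear map $\nu\colon\Lambda\to D(A)$ by the following equality of power series in the $g_l$:
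\begin{equation}\label{equ.nu}
\nu\Bigl(\exp\sum g_lt_l\Bigr)(a)=(g^*f)(a)=\Bigl(1+\sum g_lT_l\Bigr)^{-1}\Bigl(f(a)+\sum g_lf(a^{l+1})\Bigr).
\end{equation}
Let $\psi(a)=a+\eps a^{k+1}$ with $\eps^2=0$. The chain rule and \eqref{equ.E} give
\[(g\circ\psi)^*f=\psi^*g^*f=g^*f+\eps E_k(g^*f).\]
On the other hand, passing from $g$ to $g\circ\psi$ adds $\eps\bigl(t_k+\sum(l+1)g_lt_{k+l}\bigr)$ to $\sum g_lt_l$. Hence $E_k\nu=\nu\widetilde E_k$. Since $\nu(1)=f$, it follows that $uf=\nu(u\cdot1)$.

Finally, expand the geometric series in \eqref{equ.nu}. For $F$ homogeneous of degree $r\ge1$ we get
\[
\nu(F)(a)=(-1)^{r-1}(r-1)!\sum_kF_k(T)f(a^{k+1})+(-1)^rr!\,F(T)f(a).
\]
Since $rF=\sum t_kF_k$, this proves \eqref{equ.symbol}.
\end{proof}

We call $\chi(u)$ the \emph{symbol} of $u$. Let us identify $\Lambda$ with the ring of symmetric functions, with $t_k$ the $k$th complete symmetric function. Then $\Lambda$ is also the polynomial ring on the elementary symmetric functions $e_1,e_2,\ldots$; for instance $e_3=t_1^3-2t_1t_2+t_3$. The specialization to two variables,
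\[\Lambda\to\Q[x,y],\qquad F\mapsto\overline F,\qquad \overline{t_k}=h_k,\]
has kernel $I=(e_3,e_4,\ldots)$. For associative algebras, \eqref{equ.symbol} becomes
\begin{equation}\label{equ.theta}
uz=\theta(\chi(u)),\qquad\text{where}\quad\theta(F)=z\sum_{k\ge1}(z^k-h_k)\overline{F_k}.
\end{equation}

\begin{Theorem}\label{thm.relations}
Let $u\in U_n$, $n>0$. The identity $uf=0$ holds in all associative superalgebras if and only if $\chi(u)\in I^2$. Consequently
\[\dim M_n=1+\sum_{k=2}^n\Bigl\lfloor\frac k2\Bigr\rfloor=1+\Bigl\lfloor\frac{n^2}4\Bigr\rfloor.\]
There is no nonzero identity of weight $\le5$, and the symbols of the identities of weight $6$ are the multiples of $e_3^2$.
\end{Theorem}

\begin{proof}
Let $F=\chi(u)$. For $k\ge1$ the coefficient of $z^{k+1}$ in $\theta(F)$ is $\overline{F_k}$. Thus $\theta(F)=0$ if and only if every $F_k$ lies in $I$, which is the case when $F\in I^2$.

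Conversely, suppose that every $F_k$ lies in $I$. Euler's formula $nF=\sum kt_kF_k$ gives $F\in I$, so that $F\equiv\sum_{k\ge3}Q_k(e_1,e_2)e_k$ modulo $I^2$ for some polynomials $Q_k$. By the chain rule $\de F/\de e_k\in I$. Hence every $Q_k$ is zero and $F\in I^2$.

A basis of $\Lambda/I^2$ is given by the monomials $e_1^ie_2^j$ and $e_1^ie_2^je_k$, $k\ge3$. The number of those of weight $n$ is
\[\Bigl\lfloor\frac n2\Bigr\rfloor+1+\sum_{k=3}^n\Bigl(\Bigl\lfloor\frac{n-k}2\Bigr\rfloor+1\Bigr)=1+\sum_{k=2}^n\Bigl\lfloor\frac k2\Bigr\rfloor.\]
The last assertion holds because $e_3^2$ is the only monomial in the $e_k$ of weight $\le6$ lying in $I^2$.
\end{proof}

\section{Proof of Theorems \ref{thm.standard} and \ref{thm.coefficients}}

For $n\ge2$ let $W_n\subset U_n$ be the span of $\rho_n$ and of the monomials $\rho_i\rho_{n-i}$, $2\le i\le n/2$. It has dimension $\lfloor n/2\rfloor$, and the standard monomials of weight $n$ are a basis of
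\begin{equation}\label{equ.standardspace}
\Q\rho_1^n\oplus\rho_1^{n-2}W_2\oplus\cdots\oplus\rho_1W_{n-1}\oplus W_n.
\end{equation}
By Theorem~\ref{thm.relations}, their number is exactly $\dim M_n$. To prove that they stay independent when applied to $z$, we construct a linear map which kills the image of $\rho_1$. For $P\in\Q[x,y,z]$ consider the Laurent series in $s$
\[
\widehat P(s)=(1+sx)(1+sy)\,P\Bigl(\frac x{1+sx},\frac y{1+sy},\frac1s\Bigr),
\]
and let $\Res(P)\in\Q[x,y]$ be its coefficient of $s^{-1}$. The substitution for $x$ and $y$ comes from the flow of $\rho_1$, cf.\ \cite[Lemma~5.1]{MMRZ}. The chain rule gives $d\widehat P/ds=-\widehat{E_1P}$, and therefore
\begin{equation}\label{equ.kill}
\Res(\rho_1P)=0.
\end{equation}

Fix $n$ and put $H_i=h_ih_{n-i}$ for $0\le i\le m=\lfloor n/2\rfloor$. These polynomials are linearly independent, because
\begin{equation}\label{equ.H}
-(x-1)^2H_i(x,1)=x^{i+1}+x^{n-i+1}-x^{n+2}-1.
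\end{equation}

\begin{Lemma}\label{lem.residue}
For every $n\ge2$ the map $q\mapsto\Res(qz)$ is injective on $W_n$. More precisely, let $n\ge4$ and let $q=-\gamma_0E_n+\sum_{i=2}^m\gamma_iE_iE_{n-i}$, with arbitrary rational coefficients. Then $\Res(qz)=\sum_{i=0}^mr_iH_i$ for some rational numbers $r_i$, and the $\gamma_i$ are recovered from the $r_i$ by \eqref{equ.gamma}.
\end{Lemma}

\begin{proof}
For $i+j=n$, Lemma~\ref{lem.symbol} and \eqref{equ.theta} give
\begin{equation}\label{equ.EE}
E_nz=z^{n+1}-zh_n,\qquad E_iE_jz=(j+1)E_nz+2zh_ih_j-z^{i+1}h_j-z^{j+1}h_i.
\end{equation}
We have $\Res(zP)=P$ for $P\in\Q[x,y]$, and $\Res(z^{n+1})$ is the coefficient of $s^n$ in $(1+sx)(1+sy)$. Thus $\Res(E_2z)=-x^2-y^2$, and $\Res(E_nz)=-H_0$ for $n\ge3$. This settles the cases $n=2,3$.

Let $n\ge4$ and $i,j\ge2$ with $i+j=n$. Then $\Res(z^{i+1}h_j)$ is the coefficient of $s^i$ in
\[
\frac{x^{j+1}(1+sx)^{1-j}(1+sy)^2-y^{j+1}(1+sy)^{1-j}(1+sx)^2}{x-y}.
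\]
For $l=1,2$ we have $(x^{n+1-l}y^l-x^ly^{n+1-l})/(x-y)=H_l-H_{l-1}$, so that
\[
\Res(z^{i+1}h_j)=\binom{1-j}{i}H_0+2\binom{1-j}{i-1}(H_1-H_0)+\binom{1-j}{i-2}(H_2-H_1).
\]
Substituting in \eqref{equ.EE} we obtain, for $2\le i\le m$,
\[
\Res(E_iE_{n-i}z)=2H_i-\alpha_{i,2}H_2+(\alpha_{i,2}-2\alpha_{i,1})H_1-(\alpha_{i,0}-2\alpha_{i,1}+n-i+1)H_0.
\]
Hence $r_i=2\gamma_i$ for $i\ge3$, and
\[
r_1=\sum_{i=2}^m(\alpha_{i,2}-2\alpha_{i,1})\gamma_i,\qquad r_0=\gamma_0-\sum_{i=2}^m(\alpha_{i,0}-2\alpha_{i,1}+n-i+1)\gamma_i.
\]
Since $\alpha_{2,2}=1+(-1)^n$ and $\alpha_{2,1}=3-n-(-1)^n$, the coefficient of $\gamma_2$ in $r_1$ is $2n-5+3(-1)^n$, which is positive. The system is therefore triangular, and its solution is \eqref{equ.gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.standard}]
The operator $E_1$ is injective on $z\Q[x,y,z]$: if the leading term of $P$ with respect to $z$ is $Q(x,y)z^k$, then that of $E_1P$ is $kQ(x,y)z^{k+1}$.

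We show by induction on $n$ that $u\mapsto uz$ is injective on the space \eqref{equ.standardspace}. This is clear for $n=1$. For $n\ge2$ write $u=q+\rho_1u'$, where $q\in W_n$ and $u'$ is a combination of standard monomials of weight $n-1$. If $uz=0$, then $\Res(qz)=0$ by \eqref{equ.kill}, and $q=0$ by Lemma~\ref{lem.residue}. The injectivity of $E_1$ now gives $u'z=0$, so $u'=0$.

By dimension, the space \eqref{equ.standardspace} maps isomorphically onto $M_n$. In view of Lemma~\ref{lem.model}, this proves existence and uniqueness.

It remains to show that the bound $2$ is attained. For $n=4,5$ all ordered monomials are standard, so $S_n=P_n$, and by \eqref{equ.abelian} the monomial $\rho_1^{n-4}\rho_2^2$ occurs in it. For $n\ge6$, let $X$ be the span of the monomials $x^iy^jz^k$ with $\min(i,j)\le2$. We have
\[
(x-y)E_1P=\bigl(x^2\de_x-2x+y^2\de_y-2y+z^2\de_z\bigr)\bigl((x-y)P\bigr),
\]
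and the operator on the right preserves $X$. By \eqref{equ.EE} we have $(x-y)E_iz\in X$, and hence $(x-y)\rho_1^{n-i}\rho_iz\in X$ for $1\le i\le n$. On the other hand, \eqref{equ.phi} shows that the coefficient of $x^4y^3z^{n-5}$ in $(x-y)\phi_n$ is
\[
-\frac1{(n-5)!}\sum_{k=3}^6\binom{k+1}4\frac{B_k}{k!\,(6-k)!}=\frac1{432\,(n-5)!}\ne0.
\]
Thus $\phi_n$ is not a combination of the elements $\rho_1^{n-i}\rho_iz$.
\end{proof}

\begin{Remark}
Exchanging two adjacent factors of a monomial changes it by a multiple of a shorter monomial, in which the number of factors different from $\rho_1$ has not increased. So, if the factors of each standard monomial are reordered in any way, we get another basis of \eqref{equ.standardspace}. Existence and uniqueness therefore hold for every ordering, including the reversed one considered in \cite{MMRZ} for commutative algebras.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm.coefficients}]
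By Theorem~\ref{thm.standard} we can write $\phi_n=qz+\rho_1v$ with $q\in W_n$ and $v\in M_{n-1}$. Then $\Res(qz)=\Res(\phi_n)$. The map $\Res$ vanishes on $\Q[x,y]$, and the substitution defining $\widehat P$ gives
\[x-y\mapsto\frac{x-y}{(1+sx)(1+sy)},\qquad z-y\mapsto\frac1{s(1+sy)}.\]
Writing $[s^l]$ for the coefficient of $s^l$, we get from \eqref{equ.phimod}
\[
\Res(\phi_n)=\sum_{k=0}^n\frac{B_k\,(x-y)^k}{k!\,(n+1-k)!}\,[s^{n-k}]\,(1+sx)^{1-k}(1+sy)^{-n}.
\]
For $y=1$ this is the polynomial \eqref{equ.R}. By \eqref{equ.H}, its coordinates with respect to the $H_i$ are the numbers $r_i$ of Section~\ref{sec.overview}. Hence $q=\Gamma_n$ by Lemma~\ref{lem.residue}.

We eliminate $v$ by means of the classical extremal projector of $\mathfrak{sl}_2$. Identify $z\Q[x,y,z]$ with $\Q[x,y,z]/\Q[x,y]$, on which $E_{-1}=\de_x+\de_y+\de_z$ and $E_0$ also act. In this quotient $E_{-1}z=0$, and $E_0$ acts on $M_k$ as multiplication by $k$. Moreover
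\[[E_{-1},\rho_1]=-E_0,\qquad [E_{-1},\rho_k]=\rho_{k-1}\quad(k\ge2).\]
It follows that $E_{-1}M_k\subset M_{k-1}$, that $E_{-1}M_1=0$, and that $E_{-1}(uz)=(\nabla u)z$ whenever $\nabla u$ is defined. Put
\[\Pi=\sum_{k=0}^{n-1}c_k\,\rho_1^kE_{-1}^k,\qquad c_k=\frac{2^k(2n-2-k)!}{k!\,(2n-2)!}.\]
By \eqref{equ.phimod} we have $E_{-1}\phi_n=0$, so $\Pi\phi_n=\phi_n$. For $1\le k\le n-1$ we have
\[
E_{-1}^k\rho_1v=\rho_1E_{-1}^kv-\frac{k(2n-k-1)}2E_{-1}^{k-1}v,\qquad \frac{k(2n-k-1)}2\,c_k=c_{k-1}.
\]
The sum $\Pi\rho_1v$ thus telescopes to $c_{n-1}\rho_1^nE_{-1}^{n-1}v$, which is zero because $E_{-1}^{n-2}v\in M_1$. We conclude that
\[\phi_n=\Pi(\Gamma_nz)=\sum_{k=0}^{n-1}c_k\,\rho_1^k\nabla^k(\Gamma_n)z.\]
Each $\rho_1^k\nabla^k(\Gamma_n)$ is a combination of standard monomials, and \eqref{equ.closed} follows by uniqueness.
\end{proof}

\section{Formulas of minimal depth}

In this section we prove Theorem~\ref{thm.depth}. By Lemma~\ref{lem.symbol} and \eqref{equ.theta} we have $U_n^{\le d}z=\theta(\Lambda_n^{\le d})$, so the problem is to lower the degree of a symbol.

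\begin{proof}[Proof of Theorem~\ref{thm.depth} in the commutative case]
Set $y=x$ throughout, and put
\[w_k=\frac{x^{n-k}z^{k+1}}{k+1}-x^nz,\qquad0\le k\le n.\]
Then $w_0=0$, while $w_1,\ldots,w_n$ are linearly independent. Since $h_k=(k+1)x^k$, for nonnegative $k_1,\ldots,k_d$ with sum $n$ we have
\[\theta(t_{k_1}\cdots t_{k_d})=(k_1+1)\cdots(k_d+1)\,(w_{k_1}+\cdots+w_{k_d}).\]
Thus $\theta(\Lambda_n^{\le3})$ contains $w_n$ and, for $0<k<n$, the element
\[(w_k+w_1+w_{n-k-1})-(w_{k+1}+w_{n-k-1})=w_k+w_1-w_{k+1}.\]
Modulo this subspace we get $w_k\equiv kw_1$ and $nw_1\equiv0$. So it contains every $w_k$, and depth $3$ suffices for every element of $U_n$.

By \eqref{equ.phi}, $\phi_n$ is the part of degree $n+1$ of $(e^z-1)e^{-x}$, that is,
\[\phi_n=\frac1{n!}\sum_{k=1}^n(-1)^{n-k}\binom nkw_k.\]
The depth is $1$ exactly when this is a multiple of $w_n$, i.e., when $n=1$. It is at most $2$ exactly when $w_k$ and $w_{n-k}$ have the same coefficient for all $0<k<n$, i.e., when $n=1$ or $n$ is even.

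Finally, \eqref{equ.EE} gives
\[n!\,\rho_nz=-w_n,\qquad n!\,\rho_i\rho_{n-i}z=\binom{n+1}{i+1}w_n-\binom ni(w_i+w_{n-i}).\]
For even $n$ we have $\sum_{i=1}^{n-1}(-1)^i\binom{n+1}{i+1}=-(n+1)$. Hence $\sum_{i=1}^{n-1}(-1)^i\rho_i\rho_{n-i}z=(n-1)\rho_nz-2\phi_n$, which is \eqref{equ.depthtwo}.
\end{proof}

For the associative case we need the following facts about Schur functions; see \cite[Chapter~I, \S3, including Example~11, and \S5, Example~3]{macdonald}.
\begin{itemize}
\item The $s_\lambda$ with $|\lambda|=n$ and at most $d$ rows are a basis of $\Lambda_n^{\le d}$, by the Jacobi--Trudi formula. The $s_\lambda$ with at least three rows are a basis of $I$.
\item Let $p_k$ be the power sums. The derivation $p_k^\perp=k\,\de/\de p_k$ sends $t_i$ to $t_{i-k}$, which is zero for $i<k$.
\item (Murnaghan--Nakayama rule.) We have $p_k^\perp s_\lambda=\sum(-1)^{\operatorname{ht}(\lambda/\mu)}s_\mu$, summed over the $\mu$ such that $\lambda/\mu$ is a border strip with $k$ boxes. The height of a strip is its number of rows minus one.
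\end{itemize}

Let $\tilde h_k$ be the complete symmetric polynomial of degree $k$ in $x,y,z$, with $\tilde h_{-1}=0$, and put
\[\delta F=\sum_{k\ge1}\tilde h_{k-1}\overline{F_k}.\]
Since $\tilde h_{k-1}$ is monic of degree $k-1$ in $z$, the maps $\delta$ and $\theta$ have the same kernel. In positive weight this kernel is $I^2$. For a polynomial $P$ we also set
\[\tau(P)=\sum_{\rm cyc}(x-y)^2P(x,y,z),\]
where the sum is over the three cyclic permutations of $x,y,z$.

\begin{Lemma}\label{lem.five}
For every $n>0$ we have $\Lambda_n\subset\Lambda_n^{\le5}+I^2$. If $F\in\Lambda_n\cap I$ belongs to $\Lambda_n^{\le4}+I^2$, then $\tau(\delta F)=0$.
\end{Lemma}

\begin{proof}
We have $z\,\delta F=\sum_{k\ge1}z^k\,\overline{p_k^\perp F}$, because both sides are derivations $\Lambda\to\Q[x,y,z]$ and they agree on the $t_i$. Take $F=s_\lambda$, where $\lambda$ has at least three rows. A border strip contributes to the sum only if it contains all the rows of $\lambda$ from the third on. If $\lambda_4\ge2$, these rows contain a $2\times2$ square, so there is no such strip and $\delta s_\lambda=0$.

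Otherwise $\lambda=(\lambda_1,\lambda_2,\lambda_3,1^j)$ with $j\ge0$, and there are exactly three such strips:
\[
\begin{array}{c|ccc}
\mu&(\lambda_1,\lambda_2)&(\lambda_1,\lambda_3-1)&(\lambda_2-1,\lambda_3-1)\\\hline
\text{size}&j+\lambda_3&j+\lambda_2+1&j+\lambda_1+2\\
\text{height}&j&j+1&j+2
\end{array}
\]
Their contributions are the terms of the expansion of a determinant along its last row:
\begin{equation}\label{equ.schur}
\begin{split}
\delta s_\lambda&=\frac{(-z)^j}{x-y}
\begin{vmatrix}
x^{\lambda_1+1}&x^{\lambda_2}&x^{\lambda_3-1}\\
y^{\lambda_1+1}&y^{\lambda_2}&y^{\lambda_3-1}\\
z^{\lambda_1+1}&z^{\lambda_2}&z^{\lambda_3-1}
\end{vmatrix}\\
&=(-z)^j(z-x)(z-y)\,s_{(\lambda_1-1,\lambda_2-1,\lambda_3-1)}(x,y,z).
\end{split}
\end{equation}
Let $\mathcal S$ be the ring of symmetric polynomials in $x,y,z$. The Schur polynomials in \eqref{equ.schur} run over a basis of $\mathcal S$, so $\delta(I)=(z-x)(z-y)\mathcal S[z]$. Since $z$ is a root of a monic cubic over $\mathcal S$, we have $\mathcal S[z]=\mathcal S+z\mathcal S+z^2\mathcal S$. Hence $\delta(I)$ is spanned by the $\delta s_\lambda$ with $j\le2$, and these $\lambda$ have at most five rows. As $\Lambda_n\subset\Lambda_n^{\le2}+I$, this proves the first claim.

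In the second claim, $F$ is congruent modulo $I^2$ to an element of $\Lambda_n^{\le4}\cap I$. So $\delta F$ is a combination of the polynomials \eqref{equ.schur} with $j=0,1$. These are killed by $\tau$, because $(x-y)(z-x)(z-y)$ is invariant under cyclic permutations and $\sum_{\rm cyc}(x-y)=\sum_{\rm cyc}(x-y)z=0$.
\end{proof}

Define $L_n\in\Lambda_n$ by
\[L=\sum_{n\ge1}L_n=\log\Bigl(1+\sum_{k\ge1}\frac{t_k}{(k+1)!}\Bigr).\]
Since $1+\sum_{k\ge1} h_k/(k+1)!=(e^x-e^y)/(x-y)$, formulas \eqref{equ.phi} and \eqref{equ.theta} give $\theta(L_n)=\phi_n$. Therefore \emph{the associative depth of $\Phi^{n+1}$ is the least $d$ such that $L_n\in\Lambda_n^{\le d}+I^2$.}

In order to apply Lemma~\ref{lem.five}, we correct $L_n$ by a quadratic term. Put $\beta_k=B_k/k!$ and
\[C_n=\frac12\sum_{i=0}^n(-1)^i\binom{n+2}{i+1}t_it_{n-i},\qquad L_n'=L_n-\frac{\beta_n}nC_n.\]
For $F\in\Lambda_n$, let $\kappa(F)$ be half the coefficient of $\eps^2$ in $\tau(\delta F)(\eps,-\eps,1)$.

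\begin{Lemma}\label{lem.kappa}
For every $n\ge7$ we have $L_n'\in I$ and
\begin{equation}\label{equ.kappa}
\kappa(L_n')=\frac2{(n+1)!}-\frac23\beta_{n-2}-(n+2)\beta_{n-1}-\frac{(n+2)(n+3)(n+4)}{3n}\beta_n\ne0.
\end{equation}
\end{Lemma}

\begin{proof}
We have
\[\overline L=\log\frac{e^x-e^y}{x-y}=\frac{x+y}2+\sum_{n\ge2}\frac{\beta_n}n(x-y)^n.\]
For odd $n\ge7$ we have $\beta_n=0$. For even $n$ the binomial theorem gives $(x-y)^2\overline{C_n}=(x-y)^{n+2}$. In both cases $L'_n\in I$.

Next, $G=\sum_{k\ge1}\tilde h_{k-1}/(k+1)!$ is symmetric in $x,y,z$, and
\[\delta L=G\,\frac{x-y}{e^x-e^y},\qquad\tau(\delta L)=G\sum_{\rm cyc}\frac{(x-y)^3}{e^x-e^y}.\]
Put $x=\eps$, $y=-\eps$ and $w=1/(e^z-1)=\sum_{k\ge0}\beta_kz^{k-1}$. Modulo $\eps^3$ we have $G\equiv G_0+\eps^2G_2$, where
\[G_0=\frac{e^z-1-z}{z^2},\qquad G_2=\frac{e^z-1-z-z^2/2-z^3/6}{z^4},\]
and
\[\sum_{\rm cyc}\frac{(x-y)^3}{e^x-e^y}\equiv2z^3w+2\eps^2\Bigl(2+3zw-3z^2w^2+\frac{z^3w^2}2+z^3w^3\Bigr).\]
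We multiply these expansions and use $w^2=-w-w'$ and $w^3=w+\frac32w'+\frac12w''$:
\begin{align*}
\sum_{n\ge1}\kappa(L_n)z^{n-1}&=2G_0+\frac4z-7w+4zw^2-z^2\Bigl(\frac w6+\frac{w^2}2+w^3\Bigr)\\
&=2G_0+\frac4z-7w-4z(w+w')-z^2\Bigl(\frac23w+w'+\frac12w''\Bigr).
\end{align*}
Hence
\[\kappa(L_n)=\frac2{(n+1)!}-\frac23\beta_{n-2}-(n+2)\beta_{n-1}-\frac{n^2+5n+8}2\beta_n.\]
This proves the equality in \eqref{equ.kappa} for odd $n$.

For even $n$ we have
\[\tau(\delta C_n)=\sum_{i=1}^n(-1)^i\binom{n+2}{i+1}\tilde h_{i-1}\,\tau(h_{n-i}),\qquad\tau(h_j)=\sum_{\rm cyc}(2x-y-z)x^{j+1}.\]
Evaluate at $(\eps,-\eps,1)$, modulo $\eps^3$. Then $\tilde h_{i-1}$ is $1$ for $i=1,2$ and $1+\eps^2$ for $i\ge3$. Likewise $\tau(h_j)$ is $2+6\eps^2$ for $j=0$, it is $2-2\eps^2$ for $j=1$, and it is $2$ for $j\ge2$. Thus
\[\kappa(C_n)=\sum_{i=3}^n(-1)^i\binom{n+2}{i+1}+3(n+2)+\binom{n+2}2=n^2+5n+8-\binom{n+2}3,\]
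and the equality in \eqref{equ.kappa} follows.

To prove nonvanishing, recall that $|\beta_k|=2\zeta(k)/(2\pi)^k$ and $|B_k|\ge1/42$ for even $k\ge2$. For odd $n\ge7$ we get
\[(n+1)!\,\kappa(L'_n)=2-n(n+1)(n+2)B_{n-1}\ne0.\]
For even $n\ge8$ we have $\beta_{n-1}=0$ and
\[|\beta_{n-2}|\le4\pi^2\zeta(6)|\beta_n|<42|\beta_n|,\qquad\frac{(n+2)(n+3)(n+4)}{3n}\ge55.\]
Therefore $n!\,|\kappa(L_n')|\ge(55-28)|B_n|-\frac2{n+1}\ge\frac{27}{42}-\frac29>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.depth} in the associative case]
By Lemma~\ref{lem.five}, depth $5$ suffices for every element of $U_n$. For $n\ge7$, Lemmas~\ref{lem.five} and~\ref{lem.kappa} show that $L'_n$ does not belong to $\Lambda_n^{\le4}+I^2$. Since $C_n$ has degree at most $2$, neither does $L_n$, and the depth is $5$.

For $n\le5$ we have $I^2\cap\Lambda_n=0$, and $t_1^n$ occurs in $L_n$, so the depth is $n$.

For $n=6$ we have $I^2\cap\Lambda_6=\Q e_3^2$. The terms of degree $\ge4$ in $L_6$ are
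\[-\frac1{384}\bigl(t_1^6-4t_1^4t_2+2t_1^3t_3+4t_1^2t_2^2\bigr),\]
and they coincide with those of $-e_3^2/384$. So the depth is at most $3$. It is exactly $3$, because $t_2^3$ occurs in $L_6$ but not in $e_3^2$.
\end{proof}

\section{Power-associative algebras}

In a power-associative algebra, the powers of an element are the same for the given product and for $a\circ b=\frac12(ab+ba)$. Hence $T_kb$ is a universal expression in $a$ and $b$ built from $\circ$ alone. We use Shirshov's theorem that the free Jordan algebra on two generators is special \cite{shirshov}; see also \cite{LM}. It implies that a two-variable identity satisfied by the product $\circ$ of every associative algebra is satisfied by every Jordan algebra.

\begin{proof}[Proof of Theorem~\ref{thm.jordan}]
$(1)\Rightarrow(2)$. We may assume that $u\in U_n$ with $n>0$ and, by Section~\ref{sec.NR}, that the algebra is purely even. By Theorem~\ref{thm.relations} the symbol $F$ of $u$ lies in $I^2$, so $F_k$ and $t_kF_k$ lie in $I$. The expressions $F_k(T)b$ and $(t_kF_k)(T)b$ therefore vanish in every associative algebra. By Shirshov's theorem they vanish in every algebra of $\mathcal V$, and \eqref{equ.symbol} gives $uf=0$.

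$(2)\Rightarrow(3)$. Apply (2) to $u=P_6-S_6$.

$(3)\Rightarrow(1)$. The element $u=P_6-S$ is nonzero, since by \eqref{equ.abelian} it contains $\rho_2^3$ with coefficient $1/48$. The identity $uf=0$ holds for associative algebras, so $\chi(u)=c\,e_3^2$ with $c\ne0$ by Theorem~\ref{thm.relations}.

Let $A$ be the free algebra of $\mathcal V$ on two generators $a,b$. The powers of $a$ are linearly independent, because $\mathcal V$ contains a polynomial algebra. Choose a linear operator $f$ with $f(a^4)=b$ and $f(a^k)=0$ for $k\ne4$. Since $\de(e_3^2)/\de t_3=2e_3$, formula \eqref{equ.symbol} gives
\[0=(uf)(a)=2c\,\bigl(T_1^3-T_1T_2-T_2T_1+T_3\bigr)b.\]
Let $J_1$ and $J_2$ be the operators of $\circ$-multiplication by $a$ and by $a^2$. Differentiating the equalities $a^2=a\circ a$, $a^3=a^2\circ a$ and $a^4=a^2\circ a^2$, we find
\[T_1=2J_1,\qquad T_2=J_2+2J_1^2,\qquad T_3=4J_2J_1.\]
Hence $T_1^3-T_1T_2-T_2T_1+T_3=2(J_2J_1-J_1J_2)$. We conclude that $a^2\circ(a\circ b)=a\circ(a^2\circ b)$ holds in the free algebra $A$, and so in every algebra of $\mathcal V$.
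\end{proof}

\end{document}
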